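# Complete expansion histories of scalar field cosmology in coincident $f(Q)$ gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the whole history of the deceleration parameter $q$ for a flat FLRW universe with a scalar field in coincident $f(Q)$ gravity. For arbitrary $f$, we find a differential inequality that is necessary and sufficient for $q$ never to fall and rise again while the field descends any log-convex potential. It holds strictly for every self-accelerating model $f=-Q+\alpha Q^n$ with $n<1$, for sums of such corrections, and for $f=-Qe^{Q_0/Q}$. In these theories every expanding solution follows one of three explicit histories and switches between deceleration and acceleration at most three times. For $-1<q_0<2$, the greatest number of e-folds that can be spent with $|q-q_0|\le\delta$ is infinite, of order $\sqrt\delta$, or of order $\delta$, according to the limiting slope of the potential. For $f=-Q+\alpha Q^n$ with $V_0e^{-\beta\phi}$ or $V_0\phi^{-k}$, an arbitrarily long matter-like era followed by de Sitter expansion occurs exactly when $n<1$, $(2n-1)\alpha>0$ and the potential is exponential with $\beta^2=3$.

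## I. Introduction

In $f(Q)$ gravity, a nonlinear function of the non-metricity scalar modifies the Friedmann equation and can drive late-time acceleration [1, 2]. Ghosh, Solanki and Sahoo [3] combined the model $f=-Q+\alpha Q^n$ with a scalar field having an exponential or inverse power-law potential. From the critical points and from phase portraits at four parameter choices, they reported a stiff–matter–de Sitter sequence for $n=-1$, $\beta=\sqrt3$, and concluded that the exponential potential performs better. Later work revisits this analysis, extends it to Dirac–Born–Infeld fields, and formulates autonomous systems for general $f$ [4, 5].

More is known in general relativity. The exponential potential is exactly solvable and shows transient acceleration [6]. For slopes of at least $\sqrt6$, the field must leave the big bang climbing its potential [7]. Alho and Uggla described the past and future limits for monotone potentials [8], and Rendall proved late-time theorems for potentials with a positive lower bound [9]. Scaling solutions for a general Friedmann equation were constructed in [10]. Two recent papers study the phases of acceleration directly. One proves a log-concavity theorem for dark energy described by an equation of state $w(N)$ [11]. The other finds one or three transitions for sign-switching dark energy, subject to a bound on stationary points [12].

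Critical points describe the limits of a solution, but they do not determine the eras in between. We derive those eras from the field equations, for all initial data and for infinite-dimensional classes of $f$ and $V$. The limits we find extend those of [7–9]. To our knowledge, three results are new:

- the exact criterion on $f$ (Theorem 1);
- the classification of complete histories (Theorem 2);
- the sharp law for the duration of an era (Theorem 3).

Sections II and III set up the theory and its equations. Section IV proves the theorems and applies them to the two potentials of [3]. Section V summarizes the findings.

## II. $f(Q)$ gravity with a scalar field

We use the conventions of [3], with unit reduced Planck mass. The connection is flat and torsion-free, with $Q_{\lambda\mu\nu}=\nabla_\lambda g_{\mu\nu}$, $Q_\lambda=Q_\lambda{}^\mu{}_\mu$ and $\tilde Q_\lambda=Q^\mu{}_{\lambda\mu}$. The non-metricity scalar and the action are

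$$Q=\tfrac14Q_{\lambda\mu\nu}Q^{\lambda\mu\nu}-\tfrac12Q_{\lambda\mu\nu}Q^{\mu\lambda\nu}-\tfrac14Q_\lambda Q^\lambda+\tfrac12Q_\lambda\tilde Q^\lambda,$$

$$\mathcal S=\int\left[\tfrac12f(Q)-\tfrac12\partial_\mu\phi\,\partial^\mu\phi-V(\phi)\right]\sqrt{-\det g_{\mu\nu}}\;d^4x .$$

The function $f$ is smooth for $Q>0$, and $f=-Q$ gives general relativity.

Put $\lambda=-V_{,\phi}/V$ and $\Gamma=VV_{,\phi\phi}/V_{,\phi}^2$. Let $\mathcal V$ be the class of $C^2$ potentials on an interval $(\phi_-,\infty)$, with $\phi_-\ge-\infty$, that decrease from $\infty$ to $0$ and satisfy

$$\lambda>0,\qquad\Gamma\ge1 .$$

The second condition, familiar from tracker models [13], says that $\ln V$ is convex. We regard $\lambda$ as a function of the value $V\in(0,\infty)$. It is then nondecreasing, and we set

$$\lambda_*=\lim_{V\to\infty}\lambda(V)\in(0,\infty].$$

The class contains $V_0e^{-\beta\phi}$, with $\lambda_*=\beta$, and $V_0\phi^{-k}$, with $\lambda_*=\infty$. Here and below $V_0,\beta,k>0$; negative $\beta$ is covered by $\phi\to-\phi$. The class also contains finite sums and products of these potentials.

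## III. Equations of Motion

For $ds^2=-dt^2+a^2d\mathbf x^2$ in the coincident gauge, $Q=6H^2$. With $G(Q)=f/2-Qf_Q$, the field equations [1, 3] are

$$\rho\equiv\tfrac12\dot\phi^2+V=G(Q),\qquad 4G_Q\dot H=-\dot\phi^2,\qquad \ddot\phi+3H\dot\phi+V_{,\phi}=0. \tag{1}$$

We consider expanding solutions, and identify those that differ by a time translation or a rescaling of $a$.

A *branch* is an open interval of $Q>0$ on which $G>0$ and $G_Q\ne0$. On a branch, $Q$ is a function of $r=\ln\rho$, and the theory enters through

$$m(r)=\sqrt{\frac{\rho}{3H^2}},\qquad g(r)=\frac{d\ln Q}{dr},\qquad \sigma(r)=\frac{g_r}{g}.$$

Note that $m_r=m(1-g)/2$. General relativity has $m=g=1$ and $\sigma=0$. For $f=-Q+\alpha Q^n$, the dark energy fraction $\Omega=1-m^2$ and the function $g$ are

$$\Omega=(2n-1)\alpha Q^{n-1},\qquad g=\frac{1-\Omega}{1-n\Omega}. \tag{2}$$

## IV. The Cosmological Models and Dynamical System Analysis

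As in [10], we normalize by the energy density:

$$u=\frac{\dot\phi}{\sqrt{2\rho}}\in(-1,1),\qquad V=e^r(1-u^2),\qquad \mu=\frac{m\lambda(V)}{\sqrt6}.$$

The variables of [3] are $x=mu$ and $y=m\sqrt{1-u^2}$. Let a prime denote $d/dN$, where $N=\ln a$, and put $w=\operatorname{artanh}u$. Equations (1) become a planar system,

$$r'=-6u^2,\qquad w'=3(\mu-u), \tag{3}$$

with

$$\phi'=\sqrt6\,mu,\qquad \epsilon\equiv1+q=-\dot H/H^2=3gu^2 .$$

A branch with $g<0$ has $q\le-1$ throughout, so we take $g>0$. For $u\neq0$,

$$\epsilon'=6\epsilon\left[(1-u^2)\left(\frac\mu u-1\right)-\sigma u^2\right]. \tag{4}$$

For $0<\kappa<3g(r)$, define

$$\theta=\frac{\kappa}{3g-\kappa},\qquad W(r,\kappa)=\frac{e^r}{1+\theta},\qquad \Lambda(r,\kappa)=\frac1m\sqrt{\frac{2\kappa}g}\,(1+\sigma\theta).$$

On the level $\epsilon=\kappa$ we have $\theta=u^2/(1-u^2)$ and $V=W$. For $u>0$, equation (4) therefore reads

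$$\epsilon'=A\,[\lambda(W(r,\epsilon))-\Lambda(r,\epsilon)],\qquad A=\frac{\sqrt6\,m\epsilon(1-u^2)}{u}>0. \tag{5}$$

Thus $\Lambda$ is the slope that the potential would need in order to hold $q$ constant. At fixed $\kappa$ we have $\partial_r\theta=-\sigma\theta(1+\theta)$, and so

$$\partial_r\ln W=1+\sigma\theta,\qquad \partial_r\Lambda=-\frac1{2m}\sqrt{\frac{2\kappa}g}\;P(r,\theta), \tag{6}$$

where

$$P=D(1+\sigma\theta)+2\sigma^2\theta^2+2(\sigma^2-\sigma_r)\theta,\qquad D=1-g+\sigma. \tag{7}$$

The polynomial $P$ depends only on $f$.

### A. A criterion for arbitrary $f$

We say that $q$ has a *valley* on an interval if the interval contains $N_1<N_2<N_3$ with $q(N_2)<\min\{q(N_1),q(N_3)\}$.

**Theorem 1.** *On a branch with $g>0$, the following are equivalent.*

*(a) For every $V\in\mathcal V$ and every solution, $q$ has no valley on an interval where $\dot\phi>0$.*

*(b) The same holds for every exponential potential.*

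*(c) $P(r,\theta)\ge0$ for all $r$ and all $\theta>0$ with $1+\sigma\theta>0$.*

*Where $\sigma\ge0$, condition (c) is equivalent to*

$$D\ge0,\qquad \sigma_r\le\sigma\left(\sigma+\tfrac12D+\sqrt{2D}\right). \tag{8}$$

*Proof.* Clearly (a) implies (b).

Suppose (c) fails at $(r_0,\theta_0)$. Take the corresponding $\kappa$, and the exponential potential with $\beta=\Lambda(r_0,\kappa)>0$. By (5) and (6), the solution through $r=r_0$, $\epsilon=\kappa$, $u>0$ has $\epsilon'=0$ and $\epsilon''=6u^2A\,\partial_r\Lambda>0$ at that point. It has a valley, so (b) implies (c).

Now assume (c). At a point where $\sigma<0$, letting $\theta\to-1/\sigma$ in (7) gives $\sigma_r\le|\sigma|(1+|\sigma|)$. By Gronwall's inequality, a negative $\sigma$ stays negative as $r$ increases. Hence the minimum of $g$ on any compact interval is attained at an endpoint.

Suppose a valley occurs while $u>0$. By Sard's theorem, $\epsilon(N)$ has a regular value $\kappa$ strictly between $\epsilon(N_2)$ and $\min\{\epsilon(N_1),\epsilon(N_3)\}$. There are then times $N_a<N_b$ at which $\epsilon=\kappa$, with $\epsilon'(N_a)<0<\epsilon'(N_b)$. The corresponding values of $r$ satisfy $r_b<r_a$. Since $3g>\kappa$ at both, $3g>\kappa$ on all of $[r_b,r_a]$.

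The function $S(r)=\lambda(W(r,\kappa))-\Lambda(r,\kappa)$ is therefore defined on $[r_b,r_a]$, and (5) gives $S(r_b)>0>S(r_a)$. Wherever $S<0$ we have $\Lambda>0$, hence $1+\sigma\theta>0$. At such points (6), (c) and the monotonicity of $\lambda$ give $S_r\ge0$. So $S$ cannot pass from positive to negative values as $r$ increases. This contradiction proves (a).

Finally, a polynomial $c_2\theta^2+c_1\theta+c_0$ with $c_2\ge0$ is nonnegative for all $\theta>0$ exactly when $c_0\ge0$ and $c_1\ge-2\sqrt{c_0c_2}$. This gives (8). ∎

Call $f$ *self-accelerating* if there is a $Q_*=6H_*^2>0$ such that $G(Q_*)=0$, $G_Q>0$ on $[Q_*,\infty)$, and $(m,g,\sigma)\to(1,1,0)$ as $Q\to\infty$. We then work on the branch $Q>Q_*$. There $r$ ranges over $\mathbb R$, and $m,g\to0$ as $r\to-\infty$.

For such $f$, condition (c) forces $\sigma\ge0$. Otherwise $\sigma$ would stay negative and $g$ would decrease to $1$, giving $P(r,0)=D<0$.

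We call a self-accelerating $f$ *admissible* if these conditions hold strictly, that is, $\sigma>0$ and $P>0$ for all $r$ and all $\theta>0$. Both $g$ and $m$ then increase strictly from $0$ to $1$.

**Lemma 1.** *Every nonempty finite sum $f=-Q+\sum_j\alpha_jQ^{n_j}$ with $n_j<1$ and $(2n_j-1)\alpha_j>0$ is admissible. So is the model $f=-Qe^{Q_0/Q}$, $Q_0>0$, of [2].*

*Proof.* Put $\xi=\ln Q$. In both cases $\Omega=\sum_jc_je^{-(1-n_j)\xi}$ with $c_j>0$. For the second model, $n_j=1-j$ and $c_j=(2j-1)Q_0^j/j!$, where $j\ge1$.

Thus $\Omega$ decreases from $\infty$ to $0$ and equals $1$ at a unique $Q_*$. For $Q\ge Q_*$ we have $2G_Q=1-\Omega-\Omega_\xi>0$. For $Q>Q_*$,

$$\nu\equiv\frac1g=1+(-\Omega_\xi)\sum_{l\ge0}\Omega^l .$$

This is $1$ plus a convergent sum of decaying exponentials with positive coefficients. Consequently $\nu>1$, $\nu_\xi<0$, and $(\nu,\nu_\xi)\to(1,0)$ as $\xi\to\infty$. The Cauchy–Schwarz inequality gives $\nu\nu_{\xi\xi}\ge\nu_\xi^2$. Since $dr=\nu\,d\xi$,

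$$\sigma=-\frac{\nu_\xi}{\nu^2}>0,\qquad \sigma_r=2\sigma^2-\frac{\nu_{\xi\xi}}{\nu^3}\le\sigma^2 .$$

The required limits hold, $D>0$, and (7) gives $P>0$. ∎

### B. Classification of the histories

**Theorem 2.** *Let $f$ be admissible and $V\in\mathcal V$. Every solution exists for all $N\in\mathbb R$ and starts from a big bang at finite proper time. As $N\to\infty$, it satisfies $\rho\to0$, $u\to0$ and $H\to H_*$. It is of exactly one of the following types, with all monotonicity strict.*

- ***Climbing:*** *$\dot\phi$ changes sign once, from negative to positive. The parameter $q$ falls from $2$ to $-1$, rises to a single maximum $q_{\max}$, and falls towards $-1$.*
- ***Descending:*** *$\dot\phi>0$, and $q$ falls from $2$ towards $-1$.*
- ***Scaling:*** *$\dot\phi>0$, and $q$ falls from $\lambda_*^2/2-1<2$ towards $-1$.*

*If $\lambda_*>\sqrt6$, all solutions are climbing. If $\lambda_*<\sqrt6$, all three types occur and the scaling solution is unique.*

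*Climbing solutions are labelled by the value $r_t\in\mathbb R$ of $r$ at the turning point. The map $r_t\mapsto q_{\max}$ is an increasing bijection*

$$\mathbb R\longrightarrow\left(-1,\ \min\{2,\lambda_*^2/2-1\}\right). \tag{9}$$

*Proof.* Write $b=\lambda_*/\sqrt6$, so that $0<\mu<b$.

*Step 1: existence.* We have $|r'|\le6$ and $\mu\le\lambda(e^r)/\sqrt6$. Hence $(r,w)$ stays bounded on bounded intervals, and solutions are global in $N$. Since $w'>0$ when $u\le0$, the function $u$ has at most one zero. While $u>0$, both $V$ and $r$ decrease, so $\mu$ decreases.

*Step 2: the future.* If $u\le0$ for all large $N$, then $V$ and $\rho\ge V$ stay bounded away from zero. This makes $w'$ exceed a positive constant, which is impossible. So $u>0$ eventually, and $\mu$ tends to a limit $\mu_+\ge0$. The equation $w'=3(\mu-\tanh w)$ then gives $u\to\min\{1,\mu_+\}$.

If $\mu_+>0$, then $r\to-\infty$ and $m\to0$, contradicting $\mu_+>0$. Thus $\mu\to0$ and $u\to0$. A finite limit of $r$ would give positive limits for $V$ and $m$, and hence for $\mu$. Therefore $r\to-\infty$, $H\to H_*$ and $\epsilon\to0$.

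*Step 3: solutions on which $u$ vanishes.* Before the zero, $w'>3|u|$. Hence $u\to-1$ and $r\to\infty$ as $N\to-\infty$. On this part both $u^2$ and $g$ decrease with $N$, so $\epsilon$ falls from $3$ to $0$.

After the zero, $\epsilon$ is positive and tends to $0$ at both ends. At any critical point, (5), (6) and $\lambda'\le0$ give

$$\epsilon''=A\left(\lambda'+6u^2\partial_r\Lambda\right)<0. \tag{10}$$

There is therefore exactly one critical point, and it is a nondegenerate maximum.

*Step 4: solutions with $u>0$ throughout.* Suppose $\mu-u>0$ at some time. Towards the past, $\mu$ grows and $u$ falls, so $w'$ stays above a positive constant and $u$ reaches zero. This is excluded, so $u\ge\mu$ everywhere, and (4) gives $\epsilon'<0$.

It follows that $u$ is nonincreasing, with a past limit $u_-\in(0,1]$. As $N\to-\infty$ we then have $r\to\infty$ and $\phi'\to\sqrt6u_-$. Hence $\phi\to-\infty$, $\mu\to b$, and $b\le u_-$. If $u_-=1$, the solution is descending. If $u_-<1$, then $w$ converges, which forces $u_-=b$, and the solution is scaling. Neither is possible when $b>1$.

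In all three types $\epsilon$ has a positive past limit. So $H$ grows exponentially as $N\to-\infty$, and $\int_{-\infty}dN/H$ converges.

*Step 5: the scaling solution.* Let $b<1$. A solution is descending exactly when $u>b$ at some time, because $u$ then increases towards the past. It is climbing exactly when $u<0$ at some time. These conditions define disjoint open subsets of the segment $r=0$, $0<u<1$. The first contains all points with $u>b$, and the second meets every climbing solution with $r_t>0$. By connectedness, a scaling solution exists.

Where $u>0$, solutions are non-intersecting graphs $u(r)$. With $\Phi(u)=2(\operatorname{artanh}u-u)$, equations (3) give

$$\frac{d\Phi(u)}{dr}=u-\mu .$$

At fixed $r$, $\mu$ is nonincreasing in $u>0$. For two graphs $u_1<u_2$, the difference $\Phi(u_2)-\Phi(u_1)$ is thus positive and increasing in $r$. They cannot both tend to $b$ as $r\to\infty$, which proves uniqueness.

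*Step 6: the maxima.* A climbing solution with larger $r_t$ has the higher graph, so the maximum $\epsilon_{\max}=1+q_{\max}$ increases strictly with $r_t$. It is continuous by (10) and continuous dependence on initial data. Moreover,

$$\epsilon_{\max}<3g(r_t)\min\{1,b^2\},$$

and the right side tends to $0$ as $r_t\to-\infty$.

Fix $0<v<\min\{1,b\}$. There are $d>0$ and $R$ such that $\mu\ge v+d$ whenever $r\ge R$ and $|u|\le v$. With $L=\operatorname{artanh}(v)/(3d)$, equations (3) give the following property.

> (∗) If $r_t\ge R+6L$, then $u$ reaches $v$ within $L$ e-folds of the turning point. On any solution, once $u\ge v$, this inequality persists while $r\ge R$.

Hence $\epsilon_{\max}\ge3v^2g(r_t-6L)$ for large $r_t$. Letting $r_t\to\infty$, and then $v\to\min\{1,b\}$, proves (9). ∎

**Corollary 1.** *Under these hypotheses, $q$ changes sign at most three times. Solutions with three changes exist if and only if $\lambda_*>\sqrt2$. They are exactly the climbing solutions with $r_t$ above a unique threshold.*

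Some condition on $f$ is needed for any such bound. To see this, take an admissible model and a solution with $\epsilon=1$ at $r=r_0$. Add $j^{-1}\psi(r)\sin jr$ to $\ln Q(r)$, where $\psi$ is a smooth bump function with $0\le\psi\le g/2$ and $\psi(r_0)>0$. For large $j$ this defines a new $G$, and $f/2-Qf_Q=G$ gives a self-accelerating $f$.

As $j\to\infty$, the new $m$ converges uniformly to the old one, so solutions of (3) converge on compact intervals. The new $g$, however, equals $g+\psi\cos jr+O(1/j)$. The number of sign changes of $q=3gu^2-1$ therefore tends to infinity, although the Friedmann equation is unchanged at high and low density.

### C. Duration of an era

For $0<\kappa<3$, let $T(\kappa,\delta)$ be the supremum, over all solutions, of the total number of e-folds spent in the band $|\epsilon-\kappa|\le\delta$. Matter-like expansion has $\kappa=3/2$, and radiation-like expansion has $\kappa=2$. The symbol $\asymp$ denotes upper and lower bounds with positive constants that depend only on $f$, $V$ and $\kappa$.

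**Theorem 3.** *Let $f$ be admissible and $V\in\mathcal V$. As $\delta\to0^+$,*

$$T(\kappa,\delta)\ \begin{cases}\asymp\delta,&\lambda_*^2<2\kappa,\\ =\infty,&\lambda_*^2=2\kappa,\\ \asymp\sqrt\delta,&\lambda_*^2>2\kappa.\end{cases}$$

*In the middle case, fix $0<\delta<\kappa$. After its turning point, a climbing solution spends $(1+o(1))\,r_t/\lambda_*^2$ e-folds in the band as $r_t\to\infty$. Descending solutions also attain arbitrarily long stays.*

*Proof.* First let $\lambda_*^2=2\kappa$, so that $\kappa=3b^2$ and $b<1$. In (∗), choose $v<b$ and $R$ with $3v^2g(R)\ge\kappa-\delta$.

From at most $L$ e-folds after the turning point until $r=R$, a climbing solution has $v\le u\le b$ and lies in the band. Since $r'=-6u^2$, this stage lasts between $(r_t-6L-R)/(6b^2)$ and $(r_t-R)/(6v^2)$ e-folds. In the band we also have $r'\le-2(\kappa-\delta)$, and $3g>\kappa-\delta$ bounds $r$ from below. The time spent there with $r<R$ is thus bounded independently of $r_t$. Letting $r_t\to\infty$ and then $v\to b$ gives the asymptotic formula.

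Next take initial data $(r_0,u_0)$ with $b<u_0<1$ and $3u_0^2\le\kappa+\delta$. This solution is descending. By (∗), it stays in the band for at least $(r_0-R)/6$ e-folds, and $r_0$ is arbitrary.

Now let $\lambda_*^2\ne2\kappa$. Choose a compact interval $I\subset(0,3)$ that contains $\kappa$ in its interior and excludes $\lambda_*^2/2$. For each sign of $u$, the states with $\epsilon\in I$ are parametrized by $(r,\epsilon)$ with $\epsilon<3g(r)$. In particular, $r$ is bounded below.

A sequence of such states can leave every compact set only by approaching the edge $\epsilon=3g(r)$ or by having $r$ unbounded above. At the edge, (4) tends to $-6\epsilon\sigma<0$. As $r\to\infty$, it tends uniformly on $I$ to

$$6\epsilon\left(1-\frac\epsilon3\right)\left(\pm\frac{\lambda_*}{\sqrt{2\epsilon}}-1\right),$$

which is infinite or bounded away from zero. Also, $\epsilon'<0$ whenever $u<0$.

Every sequence of these states with $\epsilon'\to0$ therefore accumulates at a critical point of $\epsilon$ with $u>0$, where (10) applies. It follows that there is an $\eta>0$ such that

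$$|\epsilon'|\ge\eta\quad\text{or}\quad\epsilon''\le-\eta\qquad\text{whenever }\epsilon\in I. \tag{11}$$

Take $\delta<\eta/4$ so small that the band lies in $I$. Each solution has at most three monotone arcs, and each arc meets the band in an interval $J$. On an increasing arc, (11) gives $\epsilon'\ge\eta\min\{s,1\}$, where $s$ is the distance to the right end of $J$. Indeed, once $\epsilon'<\eta$, it decreases at rate at least $\eta$ while remaining nonnegative. The same estimate holds for $|\epsilon'|$ on a decreasing arc, with $s$ measured from the left end. Thus

$$2\delta\ge\eta\int_0^{|J|}\min\{s,1\}\,ds,$$

which gives $T\le6\sqrt{\delta/\eta}$.

If $\lambda_*^2>2\kappa$, then (9) supplies a solution with $\epsilon_{\max}=\kappa$. Taylor expansion at its maximum gives the matching lower bound of order $\sqrt\delta$.

If $\lambda_*^2<2\kappa$, Theorem 2 shows that $\epsilon$ has no critical value in $I$. The compactness argument then gives $|\epsilon'|\ge\eta$ throughout, for some $\eta>0$, so $T\le6\delta/\eta$. Any fixed climbing solution crosses the level $\kappa$ and gives a lower bound of order $\delta$. ∎

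### D. The model $f=-Q+\alpha Q^n$

Lemma 1 covers every member of this family that can pass from deceleration to de Sitter expansion.

**Proposition 1.** *Let $V\in\mathcal V$. A solution that decelerates at some time and has $H\to H_\infty\in(0,\infty)$ as $t\to\infty$ exists if and only if*

$$n<1,\qquad(2n-1)\alpha>0. \tag{12}$$

*Proof.* Sufficiency follows from Lemma 1 and Theorem 2.

For necessity, note that $\rho$ decreases strictly. If $G\equiv0$ there are no solutions. Otherwise every zero of $G_Q=(1-n\Omega)/2$ is a strict extremum of $G$, so a solution cannot change branch.

Suppose $\rho$ had a positive limit. Then so would $m$. As in Step 2, $u$ would eventually be positive, $\mu$ would have a limit $\mu_+$, and $u\to\min\{1,\mu_+\}$. Convergence of $r$ forces $u\to0$ and $\mu_+=0$. But $V$ then has a positive limit, which gives $\mu_+>0$.

Hence $\rho\to0$ and $\Omega\to1$. By (2), this requires $(2n-1)\alpha>0$ and $n\ne1$. If $n>1$, the branch adjacent to $\Omega=1$ has $g<0$, so the solution never decelerates. ∎

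Assume (12) from now on. The de Sitter point is non-hyperbolic, but for constant $\Gamma$ its approach follows directly from (3). The ratio $\chi=u/\mu$ obeys

$$\chi'=3(1-u^2)(1-\chi)+\left[6\mu u(\Gamma-1)+3u^2(1-g)\right]\chi .$$

Since $u,\mu\to0$, this linear equation has the form $\chi'=3+o(1)-(3+o(1))\chi$. Therefore $\chi\to1$. Together with (2), this proves the slow-roll relations

$$\phi'\sim-\frac{V_{,\phi}}{3H_*^2},\qquad 1+q\sim\frac{\phi'^2}{2(1-n)}\qquad(N\to\infty). \tag{13}$$

### E. Exponential potential

For $V=V_0e^{-\beta\phi}$ we have $\lambda_*=\beta$. In the notation of [3], climbing solutions start at $A=(-1,0)$, descending solutions at $B=(1,0)$, and the scaling solution at $C$. All end at $O=(0,0)$.

At the borderline value $\beta=\sqrt6$ there are no descending solutions. Here $w'=3(m-u)\ge-3\Omega$. On a descending solution $\Omega$ would decay exponentially as $N\to-\infty$, so $w$ would remain bounded above. This contradicts $u\to1$. Table I gives the resulting classification.

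**Table I.** All histories for the exponential potential under (12). The middle columns give the number of sign changes of $q$.

| Slope | Climbing | Descending | Scaling | Range of $q_{\max}$ |
|---|---|---|---|---|
| $0<\beta\le\sqrt2$ | 1 | 1 | 0 | $(-1,\beta^2/2-1)$ |
| $\sqrt2<\beta<\sqrt6$ | 1 or 3 | 1 | 1 | $(-1,\beta^2/2-1)$ |
| $\beta\ge\sqrt6$ | 1 or 3 | absent | absent | $(-1,2)$ |

Integrating (13), every solution satisfies

$$\frac{\rho}{3H^2}\sim\frac1{\beta^2N},\qquad 1+q\sim\frac1{2(1-n)\beta^2N^2}.$$

By Theorem 3, arbitrarily long and accurate matter-like eras occur exactly for $\beta=\sqrt3$. They arise in two ways.

- **Near $A\to C\to O$.** This is the route highlighted in [3]. The matter-like era lasts asymptotically $r_t/3$ e-folds. Each such solution reaches $q=-1$ between its stiff and matter-like eras, so it contains an additional accelerated phase.
- **Near $B\to C\to O$.** Here $q$ decreases throughout. These solutions give the sequence stiff–matter–de Sitter with a single transition.

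### F. Power-law potential

For $V=V_0\phi^{-k}$ we have $\lambda_*=\infty$, so every solution is climbing. In the variables $(x,y,\lambda)$, it runs from $D'=(-1,0,0)$ to $O'=(0,0,0)$. The other connections listed in [3] are not followed by any solution with $V_0>0$ and finite $\phi$. For comparison with that paper, note that (3) gives

$$y'=y\left(\epsilon-\sqrt{3/2}\,\lambda x\right),$$

whereas its power-law system has the opposite sign in the $\lambda$ term.

Each $q_{\max}\in(-1,2)$ belongs to exactly one solution. That solution has three transitions if $q_{\max}>0$ and one otherwise, so both behaviours occur for every $k>0$. Theorem 3 gives $T(3/2,\delta)\asymp\sqrt\delta$, and no choice of initial data yields a long and accurate matter-like era. At late times, (13) gives

$$\phi^{k+2}\sim\frac{k(k+2)V_0}{3H_*^2}\,N,\qquad 1+q\sim\frac{\phi^2}{2(1-n)(k+2)^2N^2}.$$

## V. Conclusion

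We found the exact condition on $f$ under which the deceleration parameter has no valley while the field descends any log-convex potential. For self-accelerating theories that satisfy it strictly, we classified all expansion histories, proved the sharp bound of three transitions, and obtained the optimal order of the duration of each era.

For the models of [3], the four worked examples are replaced by a necessary and sufficient condition. An arbitrarily long and accurate matter-like era can precede de Sitter expansion exactly when $n<1$, $(2n-1)\alpha>0$ and $V=V_0e^{\mp\sqrt3\phi}$. A solution that starts in a stiff era reaches this era without an intervening accelerated phase only if it starts at $B$.

The results concern flat homogeneous backgrounds whose only source is the scalar field, and "matter-like" refers to the expansion rate. They do not address structure formation or the known perturbative difficulties of $f(Q)$ gravity [14]. Since only (1) was used, they also hold in $f(T)$ gravity and in any other theory with the same background equations.

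## Data availability

This work is analytical and uses no data or numerical computation.
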